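\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{prelem}{{\bf Theorem}}
\renewcommand{\theprelem}{\Alph{prelem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarka}[theorem]{Remark}
\newenvironment{remark}{\begin{remarka}\rm}{\hfill\rule{2mm}{2mm}\end{remarka}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\medskip}

\def\ex{{\rm ex}}
\def\Q{{\cal Q}}
\def\F{\mathbb{F}}

\title{Unions of cliques and the Conlon--Lee conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\tableofcontents

\begin{abstract}
Let $F$ be an $r$-uniform hypergraph. Define $F^{[r-1]}$ to be the
incidence graph of $F$ with every edge of $F$ taken $r-1$ times. A
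conjecture of Conlon and Lee says that
$\ex(n,F^{[r-1]})=O(n^{2-1/r-\mu})$ for some $\mu=\mu(F)>0$. Sudakov and
Tomon verified it when $F$ is $r$-partite.

We do not settle the conjecture in general. We prove it whenever $F$ has
$r-2$ disjoint sets of vertices that each meet every edge exactly once,
whenever $F$ is iterated $r$-partite, and for a family that interpolates
between these two. The proof rests on a counting theorem: a hypergraph
of density $\delta$ that is a union of cliques of order $\delta^{-C}$
with small overlaps contains such an $F$ with density polynomial in
$\delta$.

For $r=2$ the counting theorem applies to every $F$. We show that for
every $r\ge 3$ it is false for the complete hypergraph $K_q^{(r)}$ as
soon as $q\ge\max(5,r+1)$, even if the cliques are edge-disjoint.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

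Let $H$ be a graph. The {\sf extremal number} $\ex(n,H)$ is the largest
number of edges in a graph on $n$ vertices with no copy of $H$. Suppose
that $H$ is bipartite and that the degrees in one of its parts are at
most $r$. F\"uredi~\cite{Furedi} and Alon, Krivelevich and
Sudakov~\cite{AKS} proved that
\begin{equation}
\label{eq:furedi} \ex(n,H)=O(n^{2-1/r}).
\end{equation}
This is tight for $K_{r,t}$ when $t$ is large, and it is believed to be
tight for $K_{r,r}$. Conlon and Lee~\cite{CL} conjectured that the
exponent in (\ref{eq:furedi}) can be lowered for every such $H$ that
does not contain $K_{r,r}$.

They proved this for $r=2$, and Janzer~\cite{Janzer} improved their
exponent. For $r\ge3$ the conjecture is open. Conlon, Janzer and
Lee~\cite{CJL} obtained the bound $o(n^{2-1/r})$ when $H$ has no $C_4$,
and Sudakov and Tomon~\cite{ST} obtained it for every $H$ in the
conjecture. A power saving is known for particular graphs, such as the
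incidence graph of $K_{r+1}^{(r)}$ (see~\cite{CL,CJL}), hypercubes and
bipartite Kneser graphs~\cite{JS}. Sudakov and Tomon~\cite{ST} also
proved a power saving whenever the neighbourhoods of the vertices of
degree $r$ in $H$ form an $r$-partite hypergraph, in the precise sense
recalled in Section~\ref{sec:conj}.

Let us explain where the difficulty lies. Given a host graph, Sudakov
and Tomon consider the hypergraph of those $r$-sets that have at least
$r-1$ common neighbours. This hypergraph is a union of cliques, namely
the common neighbourhoods of $(r-1)$-sets. The hypergraph removal lemma
shows that it contains many copies of any fixed hypergraph $F$. A power
saving needs the number of copies to depend polynomially on the density.
This is automatic if $F$ is $r$-partite, while for complete $F$ the
removal lemma is not polynomial~\cite{RS}.

However, the cliques here are very large, and the removal lemma makes no
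use of this. For $r=2$ a union of large cliques is locally dense, and
this is the fact behind the proof of Conlon and Lee. It is therefore
natural to ask which hypergraphs are forced, in polynomial quantity, by a
union of large cliques. We give both positive and negative results. The
positive result, in Section~\ref{sec:counting}, yields new cases of the
conjecture, in which $F$ is not $r$-partite and $H$ may contain many
copies of $K_{r,r-1}$. The negative result, in
Section~\ref{sec:negative}, shows that the argument for $r=2$ has no
analogue for general $F$ when $r\ge3$. It does not disprove the
conjecture, which remains open.

\section{Definitions and main results}

\subsection{Notations and definitions}

We write $[n]:=\{1,\ldots,n\}$, and we call an $r$-uniform hypergraph an
{\sf $r$-graph}. The complete $r$-graph on $q$ vertices is $K_q^{(r)}$.
For $r$-graphs $F$ and $T$, let $t_F(T)$ be the probability that a
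uniformly random map $V(F)\rightarrow V(T)$ sends every edge to an edge.
For a set $x$ of $j$ vertices of $T$, the {\sf link} $T_x$ is the
$(r-j)$-graph of all sets $e$ disjoint from $x$ with $e\cup x\in E(T)$.
In a graph, $N(Z)$ is the set of common neighbours of $Z$.

\begin{definition}
For an $r$-graph $F$, let $F^{[r-1]}$ be the bipartite graph with parts
$V(F)$ and $E(F)\times[r-1]$, in which $(e,i)$ is adjacent to the $r$
vertices of $e$.
\end{definition}

Let $J'$ and $J''$ be $s$-graphs on disjoint vertex sets, and let
$v\in V(J')$. To {\sf substitute} $J''$ for $v$, we replace $v$ by the
set $V(J'')$, replace every edge $e\ni v$ by the edges
$(e\setminus\{v\})\cup\{u\}$ with $u\in V(J'')$, and add the edges of
$J''$.

\begin{definition}
An $s$-graph is {\sf iterated $s$-partite} if it can be obtained from a
single edge by substitutions and by taking subgraphs.
\end{definition}

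This class goes back to Erd\H{o}s and Hajnal~\cite{EH}. It contains all
$s$-partite $s$-graphs. For $s=2$ it contains all graphs, because
substituting an edge for a vertex of $K_q$ gives $K_{q+1}$.

\begin{definition}
\label{def:cone} Let $2\le s\le r$, and let $J$ be an iterated
$s$-partite $s$-graph with at least one edge. Let $X_1,\ldots,X_{r-s}$ be
new disjoint sets of $k$ vertices each. The $r$-graph $J*k$ has the edges
$$e\cup\{x_1,\ldots,x_{r-s}\},\qquad e\in E(J),\quad x_i\in X_i .$$
An $r$-graph is {\sf tame} if it is a subgraph of some $J*k$.
\end{definition}

Taking $s=r$ shows that iterated $r$-partite $r$-graphs are tame. Taking
$s=2$ shows that $F$ is tame if it has $r-2$ disjoint sets of vertices
that each meet every edge exactly once.

\subsection{The Conlon--Lee conjecture \label{sec:conj}}

The graph $F^{[r-1]}$ has no $K_{r,r}$. Conversely, every $K_{r,r}$-free
bipartite graph with degrees at most $r$ in one part is contained in
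$F^{[r-1]}$ for a large complete $F$. So the conjecture can be stated as
follows.

\begin{conjecture}[Conlon and Lee~\cite{CL}]
\label{conj:CL} For every $r$-graph $F$ there exists $\mu>0$ such that
$\ex(n,F^{[r-1]})=O(n^{2-1/r-\mu})$.
\end{conjecture}

The result of Sudakov and Tomon~\cite{ST} is that
Conjecture~\ref{conj:CL} holds for $r$-partite $F$. We prove the
following extension.

\begin{theorem}
\label{thm:turan} Conjecture~\ref{conj:CL} holds for every tame
$r$-graph $F$.
\end{theorem}

\begin{corollary}
Let $F$ be a $3$-graph in which some set of vertices meets every edge
exactly once. Then $\ex(n,F^{[2]})=O(n^{5/3-\mu})$ for some $\mu>0$.
\end{corollary}

For example, $F$ may be $K_4^{(3)}$ minus an edge, or any $3$-graph whose
links of some independent vertices are arbitrary graphs on a further
common vertex set and which has no other edges. In a $3$-partite
$3$-graph all links are bipartite.

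\subsection{Counting in unions of cliques \label{sec:counting}}

Let $\Q$ be a multi-set of $m$-element subsets of a set $V$. Denote by
$T(\Q)$ the $r$-graph on $V$ whose edges are the $r$-sets contained in a
member of $\Q$. An edge is {\sf $K$-heavy} if it lies in more than $K$
members, and {\sf $K$-light} otherwise.

\begin{theorem}
\label{thm:count} For every $F=J*k$ as in Definition~\ref{def:cone} and
every $K\ge1$, there exists $C\ge1$ with the following property. Let
$0<\delta\le1/2$, and suppose that
\begin{itemize}
\item[{\bf (i):}] $|\Q|\,m^r\ge\delta|V|^r$ and $m\ge\delta^{-C}$;
\item[{\bf (ii):}] the $K$-heavy edges of $T(\Q)$ contain no copy of $F$.
\end{itemize}
Then $t_F(T(\Q))\ge\delta^C$.
\end{theorem}

Note that {\bf (ii)} holds trivially if the cliques are edge-disjoint.
The deduction of Theorem~\ref{thm:turan} from Theorem~\ref{thm:count}
does not use the structure of $F$. So if Theorem~\ref{thm:count} held for
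all complete $r$-graphs, as it does for $r=2$, then
Conjecture~\ref{conj:CL} would follow.

\subsection{Complete hypergraphs \label{sec:negative}}

The next theorem shows that it does not.

\begin{theorem}
\label{thm:negative} Let $r\ge3$ and $q\ge\max(5,r+1)$. Let $d$ be a
sufficiently large integer, and put $m:=2^{\lfloor d^7/4r\rfloor}$. For
every sufficiently large $n$ there is an $r$-graph on $n$ vertices that
\begin{itemize}
\item[{\bf (i):}] is an edge-disjoint union of copies of $K_m^{(r)}$;
\item[{\bf (ii):}] has at least $2^{-3r^2d^6}n^r$ edges;
\item[{\bf (iii):}] contains at most $2^{-d^8}n^q$ copies of $K_q^{(r)}$.
\end{itemize}
\end{theorem}

\begin{corollary}
Let $r\ge3$ and $q\ge\max(5,r+1)$. The assertion of
Theorem~\ref{thm:count} is false for $F=K_q^{(r)}$, even with $K=1$.
\end{corollary}
\begin{proof}
Fix $C$ and put $\delta:=2^{-3r^2d^6}$. For large $d$ we have
$m\ge\delta^{-C}$ and $q!\,2^{-d^8}<\delta^C$. Every homomorphism from
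$K_q^{(r)}$ is injective, so the $r$-graph of Theorem~\ref{thm:negative}
is a counterexample.
\end{proof}

\begin{remark}
The Behrend-type construction of Ruzsa and Szemer\'edi~\cite{Behrend,RS}
pays for every additional vertex of the cliques, and it gives cliques of
order smaller than $1/\delta$. For graphs this is unavoidable up to a
power, by Theorem~\ref{thm:count}. For $r\ge3$ we run such a construction
inside the links, and we combine it with the first-difference colouring
from the stepping-up lemma of Erd\H{o}s, Hajnal and Rado~\cite{EHR}. Only
a power of $\log m$ different slopes is then needed for cliques of order
$m$.
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:count}}

We need the following theorem of Erd\H{o}s~\cite{Erdos}. Its case $j=1$
is trivial.

\begin{prelem}
\label{thm:erdos} A $j$-graph on $m$ vertices with no complete
$j$-partite subgraph with parts of size $k$ has
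$O_{j,k}(m^{j-k^{1-j}})$ edges.
\end{prelem}

Our second tool counts iterated partite hypergraphs in locally dense
hypergraphs. Its proof is the substitution argument of Alon, Pach and
Solymosi~\cite{APS}.

\begin{lemma}
\label{lem:local} For every iterated $s$-partite $s$-graph $J$ there
exists $C_J\ge1$ such that the following holds. Let $0<\rho\le1/2$, and
let $\Gamma$ be an $s$-graph on a set $U$ in which every $S\subseteq U$
with $|S|\ge\rho^{C_J}|U|$ spans at least $\rho|S|^s$ edges. Then
$t_J(\Gamma)\ge\rho^{C_J}$.
\end{lemma}
\begin{proof}
A single edge satisfies the lemma with constant $1$. A constant that
works for $J$ works for its subgraphs, and so does any larger constant.

Suppose that $J$ is obtained by substituting $J''$ for a vertex $v$ of
$J'$, and that $C'$ and $C''$ work for $J'$ and $J''$. Put
$$C_J:=(C'+1)(|V(J'')|+1)+C''.$$
For a random map $\phi:V(J')\setminus\{v\}\rightarrow U$, let $S_\phi$ be
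the set of images of $v$ that extend $\phi$ to a homomorphism of $J'$.
The expectation of $|S_\phi|/|U|$ is $t_{J'}(\Gamma)\ge\rho^{C'}$. Hence
$|S_\phi|\ge\rho^{C'+1}|U|$ with probability at least $\rho^{C'+1}$. In
that case $\Gamma[S_\phi]$ satisfies the hypothesis for $J''$, because
$C_J\ge C'+1+C''$. Every homomorphism from $J''$ to $\Gamma[S_\phi]$
extends $\phi$ to a homomorphism of $J$. Therefore
$$t_J(\Gamma)\ge\rho^{C'+1}\,\rho^{(C'+1)|V(J'')|}\,\rho^{C''}=\rho^{C_J}.$$
\end{proof}

We now prove Theorem~\ref{thm:count}. Write $T:=T(\Q)$, $n:=|V|$,
$v:=|V(J)|$ and $j:=r-s$. Put $\gamma:=k^{1-j}$ if $j\ge1$, and
$\gamma:=1$ if $j=0$. The constants $c_1,c_2,\ldots$ are positive and
depend only on $F$ and $K$. Since $m\ge\delta^{-C}\ge2^C$, we may assume
that $m$ is larger than any such constant.

\medskip\noindent{\bf Step 1:} We discard the links that are too heavy.
For $Q\in\Q$ and a $j$-set $x\subseteq Q$, let $h(x,Q)$ be the number of
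injections $\phi:V(J)\rightarrow Q\setminus x$ such that $\phi(e)\cup x$
is heavy for every $e\in E(J)$.

Fix $\phi$. If $j\ge1$, then by {\bf (ii)} the sets $x$ that count $\phi$
form a $j$-graph with no complete $j$-partite subgraph with parts of size
$k$. If $j=0$, then {\bf (ii)} says that no $\phi$ is counted. In both
cases Theorem~\ref{thm:erdos} gives
$$\sum_x h(x,Q)\le c_1m^{v+j-\gamma}.$$
Let $\Q_x$ be the multi-set of those $Q\supseteq x$ for which
$h(x,Q)\le m^{v-\gamma/2}$. Every $Q$ belongs to $\Q_x$ for at least half
of its $j$-subsets $x$. So by {\bf (i)},
\begin{equation}
\label{eq:total} \sum_x m^s|\Q_x|\ge\frac12\binom{m}{j}m^s|\Q|\ge
c_2\delta n^r .
\end{equation}

\noindent{\bf Step 2:} We claim that if $S\subseteq V\setminus x$ and
$\sigma\ge2m^{-\gamma/4v}$, then
\begin{equation}
\label{eq:dense} \sum_{Q\in\Q_x}|Q\cap S|\ge\sigma m|\Q_x|
\quad\Longrightarrow\quad |E(T_x[S])|\ge c_3\sigma^sm^s|\Q_x| .
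\end{equation}
Consider $Q\in\Q_x$ with $u:=|Q\cap S|\ge\sigma m/2$. There are at least
$u^v/2\ge m^{v-\gamma/4}/2$ injections $V(J)\rightarrow Q\cap S$, and at
most $m^{v-\gamma/2}$ of them are counted by $h(x,Q)$. Thus at least
$u^v/4$ of them send some edge of $J$ to an $s$-set $e$ for which
$e\cup x$ is light. A given $e$ arises in this way from at most
$|E(J)|\,s!\,u^{v-s}$ injections. So $Q\cap S$ contains at least $c_4u^s$
such sets $e$.

The members $Q$ with $|Q\cap S|\ge\sigma m/2$ contribute at least
$\sigma m|\Q_x|/2$ to the sum in (\ref{eq:dense}). Hence the sum of
$|Q\cap S|^s$ over these members is at least $(\sigma m/2)^s|\Q_x|$. A
light edge lies in at most $K$ members, and (\ref{eq:dense}) follows.

\medskip\noindent{\bf Step 3:} We find many locally dense links. Applying
(\ref{eq:dense}) with $S=V\setminus x$ and $\sigma=1/2$ shows that
$m^s|\Q_x|\le c_5n^s$ for every $x$. Call $x$ {\sf rich} if
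$m^s|\Q_x|\ge c_2\delta n^s/2$. By (\ref{eq:total}) there are at least
$c_6\delta n^j$ rich sets.

Fix a rich $x$. Let $U$ be the set of vertices outside $x$ that lie in at
least $m|\Q_x|/4n$ members of $\Q_x$. Then
$$\sum_{Q\in\Q_x}|Q\cap U|\ge(m-j)|\Q_x|-\frac{m|\Q_x|}{4}\ge
\frac{m|\Q_x|}{4}.$$
So (\ref{eq:dense}) gives $|U|^s\ge|E(T_x[U])|\ge c_7\delta n^s$, and in
particular $|U|\ge c_8\delta n$. Every $S\subseteq U$ satisfies the
left-hand side of (\ref{eq:dense}) with $\sigma=|S|/4n$. Therefore
$$|E(T_x[S])|\ge c_9\delta|S|^s\qquad\mbox{whenever $S\subseteq U$ and
$|S|\ge8m^{-\gamma/4v}n$.}$$
Put $\rho:=\min(c_9\delta,1/2)$. If $C$ is large enough, then
$8m^{-\gamma/4v}\le\rho^{C_J}c_8\delta$, and Lemma~\ref{lem:local}
applies to $T_x[U]$. Thus there are at least
$\rho^{C_J}(c_8\delta n)^v$ homomorphisms from $J$ to $T_x$.

\medskip\noindent{\bf Step 4:} Summing over the rich sets and using
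$\delta\le1/2$, we get $t_{J*1}(T)\ge\delta^{C_1}$, where $C_1$ depends
only on $F$ and $K$. By H\"older's inequality, replacing one vertex of an
$r$-graph $F'$ by $k$ twins gives an $r$-graph whose density is at least
$t_{F'}(T)^k$. Doing this for the $j$ vertices outside $J$ gives
$t_F(T)\ge\delta^{C_1k^j}$. It remains to take $C\ge C_1k^j$.
\hfill\rule{2mm}{2mm}

\subsection{Proof of Theorem~\ref{thm:turan}}

We follow the outline of Sudakov and Tomon~\cite{ST}, with
Theorem~\ref{thm:count} in place of the removal lemma. We use the
regularization theorem of Erd\H{o}s and Simonovits~\cite{ES}; see
also~\cite{JiangSeiver}.

\begin{prelem}
\label{thm:regular} For every $0<\alpha<1$ there exists $K_1$ such that
for every $n_0$ the following holds. If $N$ is large enough, then every
graph with $N$ vertices and at least $N^{1+\alpha}$ edges has a subgraph
with $n\ge n_0$ vertices and at least $\frac25n^{1+\alpha}$ edges, whose
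maximum degree is at most $K_1$ times its minimum degree.
\end{prelem}

We may assume that $F=J*k$. Put $K:=\binom{(r-1)|E(F)|}{r-1}$, let $C$ be
given by Theorem~\ref{thm:count}, and put
$$\mu:=\frac{1}{2r^3C},\qquad \alpha:=1-\frac1r-\mu .$$
Apply Theorem~\ref{thm:regular} and pass to a maximum cut, which keeps at
least half of every degree. If the degrees are still too large, keep each
edge independently with a suitable probability and use Chernoff's bound.
It thus suffices to find $F^{[r-1]}$ in a bipartite graph $G$ with $n$
vertices, $n$ large, in which all degrees are $\Theta(n^\alpha)$. The
parts $A$ and $B$ of $G$ then have size $\Theta(n)$. Suppose that $G$ has
no copy of $F^{[r-1]}$.

Summing over the $(r-1)$-sets $Z\subseteq B$, we have
$$\sum_Z|N(Z)|=\sum_{a\in A}\binom{\deg(a)}{r-1}\ge cn^{1+(r-1)\alpha}$$
for a constant $c>0$. The sets with
$|N(Z)|<m_0:=\frac c2n^{1/r-(r-1)\mu}$ contribute at most half of the
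right-hand side. So there is an integer $m\ge m_0$ such that the sets
with $m\le|N(Z)|<2m$ contribute $\Omega(n^{1+(r-1)\alpha}/\log n)$. For
each of them choose an $m$-subset of $N(Z)$, and let $\Q$ be the
resulting multi-set of subsets of $A$. Then
$$|\Q|m^r\ge|\Q|m\cdot m_0^{r-1}=
\Omega\left(\frac{n^{r-r(r-1)\mu}}{\log n}\right).$$
Put $\delta:=n^{-r^2\mu}$, so that $\delta^C=n^{-1/2r}$. For large $n$ we
have $|\Q|m^r\ge\delta|A|^r$ and $m\ge\delta^{-C}$.

A $K$-heavy edge of $T(\Q)$ has more than $(r-1)|E(F)|$ common neighbours
in $G$. A copy of $F$ made of such edges would extend greedily to a copy
of $F^{[r-1]}$. So Theorem~\ref{thm:count} applies, and
$$t_F(T(\Q))\ge n^{-1/2r}.$$
On the other hand, a random map $V(F)\rightarrow A$ fails to be injective
with probability $O(1/n)$. The probability that it sends some $r+1$
vertices into the neighbourhood of a single vertex of $B$ is
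$$O\left(n\cdot n^{(\alpha-1)(r+1)}\right)=O(n^{-1/r}).$$
Hence $T(\Q)$ contains a copy of $F$ in which no $r+1$ vertices have a
common neighbour. Every edge of this copy has at least $r-1$ common
neighbours, and different edges have disjoint sets of common neighbours.
This gives a copy of $F^{[r-1]}$, a contradiction.
\hfill\rule{2mm}{2mm}

\subsection{Proof of Theorem~\ref{thm:negative}}

A {\sf fractional packing} of $F$ in $G$ assigns nonnegative weights to
the copies of $F$ in $G$, so that the copies through any edge have total
weight at most $1$. We use a theorem of R\"odl, Schacht, Siggers and
Tokushige~\cite{RSST}.

\begin{prelem}
\label{thm:packing} Let $F$ be an $r$-graph and $\epsilon>0$. If $n$ is
large enough and an $r$-graph on $n$ vertices has a fractional packing of
$F$ of total weight $W$, then it contains at least $W-\epsilon n^r$
edge-disjoint copies of $F$.
\end{prelem}

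Put
$$L:=\lfloor d^7/4r\rfloor,\qquad M:=L^{r-2},\qquad D:=d^3,$$
and let $p$ be a prime with $2^{d^5}\le p\le2^{d^5+1}$. We begin with four
lemmas. The first is the construction of Behrend~\cite{Behrend}.

\begin{lemma}
\label{lem:behrend} There is a set $B\subseteq\F_p$ with
$|B|\ge2^{-3d^3}p$ that has the following property. If $u$ and $v$ are
positive integers with $u+v\le M$, and $x,y,z\in B$ satisfy
$ux+vy=(u+v)z$, then $x=y=z$.
\end{lemma}
\begin{proof}
Let $g:=\lceil\log_2M\rceil=O_r(\log d)$ and $w:=2^{d^3-g}$. At least
$w^{d^2-2}/d^2$ of the vectors in $\{0,\ldots,w-1\}^{d^2}$ have the same
Euclidean norm. Read these vectors as integers in base $2^{d^3}$, and let
$B$ be the resulting set. For large $d$ it has the required size.

No carries occur on either side of the equation, and both sides are less
than $2^{d^5}\le p$. So the equation holds for the vectors. A Euclidean
ball is strictly convex, and hence $x=y=z$.
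\end{proof}

Let ${\cal N}$ be the set of strictly lower triangular $D\times D$
matrices over $\F_p$.

\begin{lemma}
\label{lem:force} For $i=1,2,3$ let $\Lambda_i=a_iI+N_i$ and
$c_i\in\F_p^D$, where $N_i\in{\cal N}$ and $a_1,a_2,a_3\in[M]$ are
distinct. If the three vectors
$\beta_{ij}:=(\Lambda_i-\Lambda_j)^{-1}(c_i-c_j)$ with $i<j$ lie in
$B^D$, then they are equal.
\end{lemma}
\begin{proof}
The matrices $\Lambda_i-\Lambda_j$ are invertible because $M<p$. We may
assume that $a_1>a_2>a_3$. Since $(c_1-c_2)+(c_2-c_3)=c_1-c_3$, we have
$$(\Lambda_1-\Lambda_2)(\beta_{12}-\beta_{13})+
(\Lambda_2-\Lambda_3)(\beta_{23}-\beta_{13})=0 .$$
Suppose that the three vectors agree in their first $i-1$ coordinates,
and let $x,y,z$ be the $i$-th coordinates of
$\beta_{12},\beta_{23},\beta_{13}$. The matrices are lower triangular, so
row $i$ of this identity reads $(a_1-a_2)(x-z)+(a_2-a_3)(y-z)=0$. By
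Lemma~\ref{lem:behrend}, $x=y=z$. The lemma follows by induction on $i$.
\end{proof}

\begin{lemma}
\label{lem:rank} A uniformly random element of ${\cal N}$ has rank less
than $D-d$ with probability at most $D^dp^{-d(d+1)/2}$.
\end{lemma}
\begin{proof}
Call a row dependent if it lies in the span of the previous rows. The
first row is dependent, and the rank is $D$ minus the number of dependent
rows. Row $i$ is uniform in a space of dimension $i-1$ that contains the
previous rows. So if exactly $j$ of the previous rows are dependent, then
row $i$ is dependent with probability $p^{-j}$. There are at most $D^d$
choices for the positions of the next $d$ dependent rows after the first.
Each choice has probability at most $p^{-1}p^{-2}\cdots p^{-d}$.
\end{proof}

Let $\Sigma:=\{0,1\}^L$, so that $|\Sigma|=m$. For distinct
$s,s'\in\Sigma$, let $\ell(s,s')\in[L]$ be the first coordinate in which
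they differ. For an $(r-2)$-set $A\subseteq\Sigma$ and $s\notin A$, let
the {\sf slope} $a(A,s)\in[M]$ encode injectively the vector
$(\ell(s',s))_{s'\in A}$, where $A$ is ordered lexicographically.

\begin{lemma}
\label{lem:slopes} Every set of $q$ elements of $\Sigma$ contains an
$(r-2)$-set $A$ and three further elements $s_1,s_2,s_3$ whose slopes
$a(A,s_i)$ are distinct.
\end{lemma}
\begin{proof}
Split the set according to the first coordinate on which it is not
constant, and keep a largest part. Since $q\ge5$, this can be done three
times in succession. Take $s_0$ from the part that remains, and take
$s_1,s_2,s_3$ from the three discarded parts. The numbers $\ell(s_0,s_i)$
are distinct. Since $q\ge r+1$, we can extend $\{s_0\}$ to an $(r-2)$-set
$A$ that avoids $s_1,s_2,s_3$.
\end{proof}

The rest of the proof has four steps. Throughout, $d$ is fixed and $n$
tends to infinity.

\medskip\noindent{\bf Step 1:} We define a random $r$-graph $G$. Among
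the $n$ vertices take disjoint classes $V_s$, $s\in\Sigma$, each of size
$\nu:=\lfloor n/m\rfloor$. A set of vertices is {\sf transversal} if its
elements lie in distinct classes. We use the slopes of the classes as
slopes of their vertices.

For every transversal $(r-1)$-set and every way of writing it as
$A\cup\{y\}$, choose a {\sf label}
$$(N_{A,y},c_{A,y})\in{\cal N}\times\F_p^D$$
uniformly and independently. Put $\Lambda_{A,y}:=a(A,y)I+N_{A,y}$. A
transversal $r$-set is an edge of $G$ if
\begin{equation}
\label{eq:edge}
(\Lambda_{A,y}-\Lambda_{A,z})^{-1}(c_{A,y}-c_{A,z})\in B^D
\end{equation}
for every way of writing it as $A\cup\{y,z\}$ with $a(A,y)\ne a(A,z)$.
There are no other edges.

\medskip\noindent{\bf Step 2:} We show that $G$ has few copies of
$K_q^{(r)}$. The vertex set of such a copy is transversal. Fix a
transversal $q$-set, and choose $A,y_1,y_2,y_3$ in it by
Lemma~\ref{lem:slopes}. If the set spans a clique, then
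Lemma~\ref{lem:force} shows that the vectors in (\ref{eq:edge}) for the
pairs $y_1,y_2$ and $y_1,y_3$ are equal. Given all the other data, this
equality determines $c_{A,y_3}$, so it has probability $p^{-D}$. By
Markov's inequality, with probability at least $1/2$ the number of copies
is at most $p^{-D}n^q\le2^{-d^8}n^q$.

\medskip\noindent{\bf Step 3:} We define a distribution on labellings of
the set $\Sigma$ itself, under which (\ref{eq:edge}) always holds.
Independently for every $(r-2)$-set $A\subseteq\Sigma$, choose
$\xi_A\in\F_p^D$, $\beta_A\in B^D$, and $N_{A,s}\in{\cal N}$ for
$s\notin A$, all uniformly and independently. Put
$$c_{A,s}:=\xi_A+\Lambda_{A,s}\beta_A .$$
The vector in (\ref{eq:edge}) is then $\beta_A$.

Let ${\cal E}$ be the event that $\Lambda_{A,s}-\Lambda_{A,s'}$ has rank
at least $D-d$ for all $A$ and all $s\ne s'$. This difference is
invertible if the two slopes differ, and it is uniform in ${\cal N}$
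otherwise. By Lemma~\ref{lem:rank}, ${\cal E}$ fails with probability at
most
$$m^rD^dp^{-d(d+1)/2}\le2^{d^7/4}\,d^{3d}\,2^{-d^7/2}\le\frac12 .$$
Let $\pi$ be our distribution conditioned on ${\cal E}$, and let $f$ be
its density with respect to the uniform distribution on labellings of
$\Sigma$.

We bound the marginals of $\pi$. Fix $A,s,s'$, and fix values of the two
labels at $(A,s)$ and $(A,s')$ for which $\Lambda_{A,s}-\Lambda_{A,s'}$
has rank at least $D-d$. The equation
$(\Lambda_{A,s}-\Lambda_{A,s'})\beta=c_{A,s}-c_{A,s'}$ has at most $p^d$
solutions $\beta$. Given $\beta_A$ and the matrices, $c_{A,s}$ is
uniform. So before conditioning, these values have probability at most
$$|{\cal N}|^{-2}p^{-D}\frac{p^d}{|B|^D}=R\cdot|{\cal N}|^{-2}p^{-2D},
\qquad\mbox{where}\quad R:=p^d\left(\frac{p}{|B|}\right)^D\le2^{5d^6}.$$
The labels inside an $r$-subset of $\Sigma$ form $\binom r2$ such pairs,
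one for each $A$, and these pairs are independent before conditioning.
Hence the marginal of $\pi$ on the labels inside any $r$-set has density
at most $2R^{\binom r2}$ with respect to the uniform distribution.

\medskip\noindent{\bf Step 4:} We pack cliques into $G$. A transversal
$m$-set $Q$ is identified with $\Sigma$, so its labels define a value
$f(Q)$. If $f(Q)>0$, then $Q$ spans a clique of $G$. Give $Q$ the weight
$$\eta\,\nu^{r-m}f(Q),\qquad\mbox{where}\quad
\eta:=\frac{1}{4R^{\binom r2}} .$$

Fix a transversal $r$-set $e$, and condition on the labels inside $e$.
The total weight through $e$ is $\eta$ times the average of $f(Q)$ over
the $\nu^{m-r}$ sets $Q\supseteq e$. By Step~3 its conditional
expectation is at most $1/2$. A label with exactly $i\ge1$ of its
vertices outside $e$ belongs to at most a $\nu^{-i}$ fraction of these
sets, and there are $O(\nu^i)$ such labels. As $f$ is bounded
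independently of $n$, the squares of the effects of the individual labels
on the average sum to $O(1/\nu)$. By the bounded differences
inequality~\cite{McDiarmid}, the weight through $e$ exceeds $1$ with
probability $e^{-\Omega(\nu)}$.

The same argument shows that the average of $f(Q)$ over all $\nu^m$
transversal $m$-sets, whose expectation is $1$, is at least $1/2$ with
probability $1-o(1)$. So with probability $1-o(1)$ the weights form a
fractional packing of $K_m^{(r)}$ of total weight at least
$\eta\nu^r/2$.

Fix labels for which this holds together with the conclusion of Step~2.
By Theorem~\ref{thm:packing}, $G$ contains at least $\eta\nu^r/4$
edge-disjoint copies of $K_m^{(r)}$. Their union satisfies {\bf (i)} and
{\bf (iii)}. Its number of edges is at least
$$\frac\eta4\left(\frac{n}{2m}\right)^r\left(\frac mr\right)^r=
\frac{\eta\,n^r}{4(2r)^r}\ge2^{-3r^2d^6}n^r ,$$
which is {\bf (ii)}.
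\hfill\rule{2mm}{2mm}

\section{Concluding remarks and open questions}

\begin{itemize}
\item Conjecture~\ref{conj:CL} remains open. In
Theorem~\ref{thm:negative} the number of vertices is much larger than
$m$, whereas in the proof of Theorem~\ref{thm:turan} it is polynomial in
$m$. Any proof of the conjecture that counts copies of $K_q^{(r)}$ in
$T(\Q)$ must use more than the hypotheses of Theorem~\ref{thm:count}, for
instance this polynomial relation. Does Theorem~\ref{thm:count} hold for
every $F$ under the additional assumption $|V|\le m^{2r}$?

\item The only complete hypergraph that is covered neither by
Theorem~\ref{thm:count} nor by Theorem~\ref{thm:negative} is
$K_4^{(3)}$. Does the assertion of Theorem~\ref{thm:count} hold for it? A
positive answer would prove Conjecture~\ref{conj:CL} for $K_4^{(3)}$.

\item Characterize the $r$-graphs $F$ for which the assertion of
Theorem~\ref{thm:count} holds. Is this class closed under substitution?
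The proof of Lemma~\ref{lem:local} does not show this, because of the
heavy edges.
\end{itemize}

\end{document}
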